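\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[The Bolzano-Weierstrass Theorem in Hedgehog-Free Spaces]{The Bolzano-Weierstrass Theorem is the Jump of\\ Compact Choice Exactly in Hedgehog-Free Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\IR{{\mathbb{R}}}
\def\IH{{\mathbb{H}}}
\def\CC{{\mathcal C}}
\def\FF{{\mathcal F}}
\def\KK{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\mto{\rightrightarrows}
\def\dom{{\rm dom}}
\def\scl{{\rm scl}}
\def\Cantor{{\{0,1\}^\IN}}
\def\Baire{{\IN^\IN}}
\def\Lim{\mathrm{lim}}
\def\LPO{\mathsf{LPO}}
\def\WKL{\mathsf{WKL}}
\def\BWT{\mathsf{BWT}}
\def\COH{\mathsf{COH}}
\def\K{\mathsf{K}}
\def\KL{\mathsf{KL}}
\def\leqW{\leq_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivSW{\equiv_{\mathrm{sW}}}
\def\leqCW{\leq^{\mathrm{c}}_{\mathrm{W}}}
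\def\nleqCW{\not\leq^{\mathrm{c}}_{\mathrm{W}}}
\def\lCW{<^{\mathrm{c}}_{\mathrm{W}}}
\def\equivCW{\equiv^{\mathrm{c}}_{\mathrm{W}}}
\def\leqCSW{\leq^{\mathrm{c}}_{\mathrm{sW}}}
\def\equivCSW{\equiv^{\mathrm{c}}_{\mathrm{sW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Brattka, Gherardi and Marcone proved that the Bolzano-Weierstra\ss{} Theorem of a computable metric space is strongly Weihrauch equivalent to the jump of compact choice. We determine the exact range of validity of this result among all admissibly represented Hausdorff spaces. Relative to an oracle, the equivalence holds if and only if the space contains no copy of one particular countable space, the Gutik hedgehog. Without an oracle, and under mild effectivity assumptions, it holds if and only if limits of sequences in the space are limit computable. This covers all computable metric spaces and many non-metrizable spaces, among them the Kleene-Kreisel functionals of all finite types. We also show that, relative to an oracle, the Bolzano-Weierstra\ss{} Theorem is the jump of Weak K\H{o}nig's Lemma if and only if the space contains a Cantor set and no hedgehog, and that the degrees of compact spaces form a chain of order type $\omega_1+1$. In the presence of a hedgehog the theorem is strictly stronger than the jump of compact choice, and it can be arbitrarily strong.
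\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of mathematical theorems as problems in the Weihrauch lattice (see \cite{BGP21} for a survey). The theorem that we consider is the following.

\begin{theorem}[Bolzano-Weierstra\ss{} Theorem]
In a Hausdorff space, every sequence whose range has compact closure has a cluster point.
\end{theorem}

For a represented Hausdorff space $X$, let $\BWT_X$ be the problem of finding a cluster point of such a sequence. Let $\K_X$ be {\em compact choice}, the problem of finding a point in a non-empty compact set that is described by its open supersets. The {\em jump} $f'$ of a problem $f$ is the same problem with the input name replaced by a sequence that converges to it. Brattka, Gherardi and Marcone \cite{BGM12} defined $\BWT_X$ for all represented Hausdorff spaces, and their main result \cite[Theorem~11.2]{BGM12} is that
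\begin{equation}\label{eq:main}
\BWT_X\equivSW\K_X'
\end{equation}
for every computable metric space $X$. A gap in the proof was closed in an addendum with Cettolo and Schr\"oder \cite{BCGMS17}. If Cantor space embeds computably into $X$, then both sides are equivalent to the jump $\WKL'$ of Weak K\H{o}nig's Lemma. Later work has treated variants with other kinds of output, such as convergent subsequences \cite{Kre11,BHK17} and norm names of weak cluster points in $\ell_2$ \cite{Kre12}. To our knowledge, \eqref{eq:main} itself has not been established beyond computable metric spaces.

The natural domain of computable analysis is the much larger class of admissibly represented spaces \cite{Sch02,Sch21}, which is closed under the formation of function spaces. Both sides of \eqref{eq:main} make sense for every Hausdorff space in this class, and one might hope that they are always equivalent. We show that they are not, and we identify the only obstruction. It is a countable non-regular space $\IH$, known as the {\em Gutik hedgehog} \cite{BB19}. In the following summary the superscript ``c'' indicates continuous reductions, i.e.\ reductions relative to some oracle.

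\begin{enumerate}
\item For every admissibly represented Hausdorff space $X$ we have $\BWT_X\equivCSW\K_X'$ if and only if $X$ contains no copy of $\IH$. Otherwise $\K_X'\lCW\BWT_X$ (Theorem~\ref{thm:main}). In particular, the equivalence holds for all regular spaces.
\item For every effective Hausdorff space $X$ with a computable dense sequence of names, \eqref{eq:main} holds if and only if the limit map $\Lim_X$ is limit computable (Theorem~\ref{thm:effective}). This contains the theorem of \cite{BGM12,BCGMS17}.
\item Limit computability of $\Lim_X$ passes to subspaces and to function spaces. Hence \eqref{eq:main} holds, without any oracle, for the Kleene-Kreisel functionals and for $\CC(Y,\IR)$, where $Y$ is any computable metric space (Section~\ref{sec:function}).
\item We have $\BWT_X\equivCW\WKL'$ if and only if $X$ contains a copy of Cantor space and no copy of $\IH$ (Corollary~\ref{cor:WKL}).
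\item If $X$ contains no copy of $\IH$ and $Z$ is compact and zero-dimensional, then $\BWT_Z\leqCW\BWT_X$ if and only if $Z$ embeds into $X$ (Theorem~\ref{thm:embedding}). This yields a complete classification for compact spaces.
\item Every problem whatsoever is reducible to $\BWT_X$ for some second-countable Hausdorff space $X$, although $\K_X'$ stays below $\WKL'$. On the finite levels above the first jump, $\BWT_X$ has the same effective Borel complexity as $\Lim_X$ (Section~\ref{sec:higher}).
\end{enumerate}

The proof of $\BWT_X\leqSW\K_X'$ in \cite{BGM12} rests on the Lebesgue Covering Lemma and hence on the metric. We use instead the locking sequence argument from learning theory \cite{BB75}, together with a compactness argument over colorings of the kind that is familiar from the study of Ramsey's Theorem \cite{SS95}. In this way we extract finite covers of the set of cluster points from an arbitrary limit machine for $\Lim_X$.

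Section~\ref{sec:spaces} collects definitions and known facts. Section~\ref{sec:choice} treats compact choice and the reduction $\K_X'\leqSW\BWT_X$. In Section~\ref{sec:BWT} we characterize the converse reduction, and in Section~\ref{sec:function} we apply the result to function spaces. Section~\ref{sec:hedgehog} contains the topological characterization. Sections~\ref{sec:separation} and \ref{sec:higher} describe the degrees below and beyond $\WKL'$, respectively.

\section{Represented Hausdorff Spaces}
\label{sec:spaces}

We use the notation of \cite{BGM12} for Weihrauch reducibility $\leqW$, strong Weihrauch reducibility $\leqSW$ and the limit map $\Lim$ of Baire space. A problem is {\em limit computable} if it is reducible to $\Lim$. Equivalently, it can be solved by a machine that revises each output cell finitely often, or by an ordinary machine that receives the Turing jump $p'$ of the input name $p$. The following facts are from \cite{BGM12}. Recall that $g$ being a {\em cylinder} means that $f\leqW g$ implies $f\leqSW g$.

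\begin{fact}[Jumps]\label{fact:jumps}
\mbox{}
\begin{enumerate}
\item $f\leqSW g$ implies $f'\leqSW g'$.
\item If $h$ is limit computable, then $f\circ h\leqSW f'$.
\item $\WKL$ is strongly equivalent to closed choice on $\Cantor$, and $\WKL'\equivSW\BWT_\Cantor$. Both $\WKL$ and $\WKL'$ are cylinders.
\end{enumerate}
\end{fact}

Throughout, $(X,\delta)$ is a non-empty represented space, $D:=\dom(\delta)$, and $X$ carries the final topology of $\delta$. This topology is sequential. We write $p|_m$ for the prefix of $p$ of length $m$, and $\prefix$ for the prefix order. For a word $w\in\IN^*$ and a set $F$ of words we let
\[\delta[w]:=\delta(D\cap w\Baire),\qquad\delta[F]:=\bigcup_{w\in F}\delta[w].\]
A set $W\In\IN^*$ {\em describes} an open set $U\In X$ if $\delta^{-1}(U)=D\cap W\Baire$. In the space $\OO(X)$ of open sets, a name of $U$ is an enumeration of some $W$ that describes $U$. For Hausdorff $X$, in the space $\KK(X)$ of compact sets a name of $K$ is a name of $\{U:K\In U\}\in\OO(\OO(X))$. That is, it allows one to semi-decide $K\In U$. For computable metric spaces this is equivalent to the representation $\kappa_-$ used in \cite{BGM12}.

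The representation $\delta$ is {\em admissible} if every continuous $h:\In\Baire\to X$ has the form $\delta\circ G$ with a continuous $G$. It is {\em computably admissible} if a name of $x$ can be computed from any name of $\{U:x\in U\}$. We use the following standard facts \cite{Sch02,Sch21,Pau16}.

\begin{fact}[Admissibility]\label{fact:admissible}
\mbox{}
\begin{enumerate}
\item A representation is admissible if and only if it is computably admissible relative to some oracle.
\item If $\delta$ is admissible and $x_n\to x$, then there are names $r_n$ of $x_n$ that converge to a name of $x$.
\item If $X$ is computably admissible, then so are its represented subspaces and the function space $\CC(Y,X)$ for every represented space $Y$.
\end{enumerate}
\end{fact}

The sets $\delta[w]$ form a countable network of $X$. Hence, if $X$ is Hausdorff, every compact subspace of $X$ is metrizable \cite[Theorems~3.1.19 and 4.2.8]{Eng89}.

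\begin{definition}[The problems]
Let $X$ be a represented Hausdorff space.
\begin{enumerate}
\item $\K_X:\In\KK(X)\mto X$ maps each non-empty compact set to its elements.
\item $\KL_X:\In X^\IN\to\KK(X)$ maps each sequence with relatively compact range to the set of its cluster points, and $\BWT_X:=\K_X\circ\KL_X$.
\item $\Lim_X:\In X^\IN\to X$ maps each convergent sequence to its limit.
\end{enumerate}
\end{definition}

Since $\Lim_X$ is a restriction of $\BWT_X$, we have $\Lim_X\leqSW\BWT_X$.

\begin{definition}[Effective Hausdorff spaces]
We call $X$ an {\em effective Hausdorff space} if it is computably admissible and there is a computable sequence $(U_i,V_i)_{i\in\IN}$ of pairs of disjoint open sets such that for all $x\neq y$ there is an $i$ with $x\in U_i$ and $y\in V_i$. We call a represented space {\em densely named} if the domain of its representation contains a computable dense sequence. We call $X$ {\em rich} if there is a computable injection $\Cantor\to X$ with a computable partial inverse.
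\end{definition}

The separation condition is modeled on the axiom ${\rm SCT}_2$ of Weihrauch \cite{Wei10}. A computable metric space is a densely named effective Hausdorff space, as one sees from formally disjoint rational balls and eventually constant Cauchy names. Relative to an oracle these conditions are no restriction.

\begin{lemma}\label{lem:oracle}
Every admissibly represented Hausdorff space is a densely named effective Hausdorff space relative to some oracle.
\end{lemma}
\begin{proof}
For each pair of words $u,v$ such that $\delta[u]$ and $\delta[v]$ have disjoint open neighborhoods, choose such a pair of neighborhoods. By continuity of $\delta$ these countably many pairs separate the points of $X$. Let the oracle contain names for them, a dense sequence in $D$, and an oracle as in Fact~\ref{fact:admissible}(1).
\end{proof}

We write $\leqCW$ and $\leqCSW$ for the reducibilities with continuous instead of computable reduction functions. They coincide with $\leqW$ and $\leqSW$ relative to some oracle. All effective results below relativize.

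We produce names of compact sets in the following way. A family $\FF$ of finite sets of words is a {\em cover system} for a compact set $K$ if
\begin{itemize}
\item[(C1)] $K\In\delta[F]$ for all $F\in\FF$,
\item[(C2)] every $W$ that describes an open superset of $K$ includes some $F\in\FF$.
\end{itemize}
If $W$ describes $U$, then $K\In U$ holds if and only if $F\In W$ for some $F\in\FF$. Hence an enumeration of a cover system yields a name of $K$. If $K=\{x\}$ and $X$ is computably admissible, then it yields a name of $x$.

Finally, $\scl(A)$ denotes the set of limits of convergent sequences in $A\In X$. For a sequence of sets we write $A_m\to x$ if every neighborhood of $x$ includes almost all $A_m$.

\section{Compact Choice}
\label{sec:choice}

For computable metric spaces, $\K_X\leqSW\WKL$ goes back to \cite{GM09,BG11}. We extend this bound, and we show that a compact set can be lifted to a compact set of names.

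\begin{proposition}[Compact choice]\label{prop:choice}
Let $X$ be an effective Hausdorff space. Then $\K_X\leqSW\WKL$. Moreover, to each name of a non-empty compact $K\In X$ we can assign a non-empty compact $\tilde K\In\delta^{-1}(K)$ such that the finite sets $F\In\IN^*$ with $\tilde K\In F\Baire$ can be enumerated from that name.
\end{proposition}
\begin{proof}
Let $O_i^0:=U_i$ and $O_i^1:=V_i$. For $b\in\Cantor$ let $O_b:=\bigcup_{i\in\IN}O_i^{b(i)}$. Given a name $k$ of $K$, we can compute
\[P:=\{b\in\Cantor:K\not\In O_b\}\]
as a closed set with negative information. Since $U_i\cap V_i=\emptyset$, each $x\in K$ lies outside of some $O_b$, and so $P\neq\emptyset$. The complement of $O_b$ has at most one element, because $x\in U_i$ and $y\in V_i$ imply that $x$ or $y$ lies in $O_b$. Thus, for $b\in P$ we have $K\setminus O_b=\{x_b\}$ for a point $x_b$, and for all open $U$
\[x_b\in U\iff K\In U\cup O_b.\]
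By computable admissibility there is a computable $H$ such that $H\langle k,b\rangle$ is a name of $x_b$ for all $b\in P$. Hence $\K_X\leqW\WKL$, and the reduction can be made strong since $\WKL$ is a cylinder. Let $\tilde K:=\{H\langle k,b\rangle:b\in P\}$. The inclusion $\tilde K\In F\Baire$ is semi-decidable, since $\Cantor$ is computably compact.
\end{proof}

As in \cite{BCGMS17}, we obtain a sequence with relatively compact range by choosing points in longer and longer intersections of covers. Here we do this on the level of names.

\begin{lemma}\label{lem:sequence}
Let $X$ be an effective Hausdorff space and let $(d_j)$ be a computable dense sequence in $D$. Given a sequence in $\Baire$ that converges to a name of a non-empty $K\in\KK(X)$, we can compute a sequence $(j_s)$ of numbers with the following property. There is a compact $\tilde K\In\delta^{-1}(K)$ such that every open neighborhood of $\tilde K$ contains $d_{j_s}$ for almost all $s$.
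\end{lemma}
\begin{proof}
Let $\tilde K$ and the enumeration $F_0,F_1,\dots$ of its finite covers be obtained from the limit name by Proposition~\ref{prop:choice}. This enumeration is limit computable in the input. So we can compute finite sets $F_{i,s}$ such that, for each $i$, we have $F_{i,s}=F_i$ for almost all $s$. At stage $s$ we take the largest $m\leq s$ for which there is a $j\leq s$ with $d_j\in\bigcap_{i<m}F_{i,s}\Baire$, and we let $j_s$ be the least such $j$.

Fix $m$. The open set $\bigcap_{i<m}F_i\Baire$ includes $\tilde K$, so it meets $D$ and contains some $d_j$. Hence it contains $d_{j_s}$ for almost all $s$. By compactness, every open neighborhood of $\tilde K$ includes one of the sets $F_i\Baire$.
\end{proof}

In this situation $\tilde K\cup\{d_{j_s}:s\in\IN\}$ is a compact subset of $D$, and all cluster points of $(d_{j_s})$ lie in $\tilde K$.

\begin{theorem}[Lower bound]\label{thm:lower}
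Let $X$ be an effective Hausdorff space that is densely named or rich. Then $\K_X'\leqSW\BWT_X$. If $X$ is rich, then even $\WKL'\leqSW\BWT_X$.
\end{theorem}
\begin{proof}
If $X$ is rich, then $\K_X'\leqSW\WKL'\equivSW\BWT_\Cantor\leqSW\BWT_X$ by Proposition~\ref{prop:choice} and Fact~\ref{fact:jumps}. If $X$ is densely named, we compute $x_s:=\delta(d_{j_s})$ by Lemma~\ref{lem:sequence}. This sequence lies in the image of a compact subset of $D$, so its range is relatively compact. Every open neighborhood of $K$ contains almost all $x_s$. A point outside of $K$ can be separated from $K$ by open sets, and so every cluster point of $(x_s)$ lies in $K$.
\end{proof}

Some assumption of this kind is needed. If $X=\{p\}\In\Baire$ with $p$ limit computable but not computable, then $\K_X'$ has a computable input and $\BWT_X$ has none.

The last result of this section is the usual argument on single-valued problems below $\WKL$, see \cite{BG11,BBP12} and \cite[Section~8]{BGM12}.

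\begin{proposition}[Single-valuedness]\label{prop:single}
Let $X$ be computably admissible and let $f:\In Z\to X$ be single-valued. If $f\leqW\WKL'$, then $f$ is limit computable.
\end{proposition}
\begin{proof}
Since $\WKL'$ is a cylinder, the reduction can be taken to be strong, with outer function $H$. From a name of $z$ we obtain in the limit an infinite binary tree $T$ such that $\delta H(b)=f(z)$ for all paths $b$ of $T$. Let $W$ describe $U$. Then $f(z)\in U$ if and only if there is an $n$ such that $H$, on each node of $T$ of length $n$, outputs an extension of a word in $W$. Hence a name of $f(z)$ can be computed from $T$.
\end{proof}

\section{The Bolzano-Weierstra\ss{} Theorem}
\label{sec:BWT}

Suppose that $\Lim_X$ is limit computable, and fix a limit machine for it. During its first $t$ steps on input $\langle p_0,p_1,\dots\rangle$ the machine inspects at most $p_0,\dots,p_{t-1}$. Let $M(p_0,\dots,p_{t-1})\in\Baire$ be the content of its output tape after these steps, where blank cells count as $0$. Then $M$ is a total computable function on finite sequences of names. Whenever $\delta(p_n)\to x$, the sequence $(M(p_0,\dots,p_{t-1}))_t$ converges to a name of $x$.

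For $\sigma\in D^*$, $S\In D$ and $u\in\IN^*$ we say that $(\sigma,S)$ {\em locks} $u$ if $u\prefix M(\sigma\tau)$ for all $\tau\in S^*$. This property is inherited by subsets of $S$. The second part of the next lemma adapts an argument of Blum and Blum \cite{BB75}.

\begin{lemma}[Locking]\label{lem:locking}
Let $X$ be a represented Hausdorff space and let $M$ be as above.
\begin{enumerate}
\item If $(\sigma,S)$ locks $u$, then $\scl(\delta(S))\In\delta[u]$.
\item Let $S_0\supseteq S_1\supseteq\dots$ be non-empty subsets of $D$ with $\delta(S_k)\to x$, and let $W$ describe a neighborhood of $x$. Then there are $\sigma\in S_0^*$, $k\in\IN$ and $u\in W$ such that $(\sigma,S_k)$ locks $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $r_n\in S$ and $\delta(r_n)\to x$. The values of $M$ along $\sigma r_0r_1\dots$ converge to a name of $x$, and almost all of them extend $u$.

(2) Suppose not. Let $u_0,u_1,\dots$ list each element of $W$ infinitely often. Start with the empty sequence $\sigma_0$. Given $\sigma_k\in S_0^*$, choose some $r\in S_k$. As $(\sigma_kr,S_k)$ does not lock $u_k$, there is a $\tau\in S_k^*$ such that $\sigma_{k+1}:=\sigma_kr\tau$ satisfies $u_k\not\prefix M(\sigma_{k+1})$. The union of the $\sigma_k$ is a sequence of names of points that converge to $x$. Hence $M(\sigma_k)$ converges to a name of $x$. This name has a prefix $u\in W$, and so $u\prefix M(\sigma_k)$ for almost all $k$. This contradicts the construction.
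\end{proof}

The next result replaces the metric estimates of \cite[Section~10]{BGM12}. It needs no effectivity assumption on the topology of $X$.

\begin{theorem}[Compact set of cluster points]\label{thm:KL}
Let $X$ be a represented Hausdorff space. If $\Lim_X$ is limit computable, then so is $\KL_X$.
\end{theorem}
\begin{proof}
Let $p=\langle p_0,p_1,\dots\rangle$ be a name of a sequence $(x_n)$ whose range has compact closure $C$, and let $L\In C$ be the set of its cluster points. Recall that $C$ is metrizable.

A {\em candidate} is a tuple $(N,\sigma_1,u_1,\dots,\sigma_l,u_l)$, where $N\in\IN$, each $u_i$ is a word, and each $\sigma_i$ is a finite sequence of names $p_n$, specified by their indices. We call it {\em good} if there is a coloring $c:\{n:n\geq N\}\to\{1,\dots,l\}$ such that
\[(\sigma_i,\{p_n:c(n)=i\})\mbox{ locks }u_i\qquad\mbox{for }i=1,\dots,l.\]
A violation of this condition is witnessed by finitely many values of $c$ and a finite computation. So the suitable colorings form a closed subset of the compact space of all colorings, and this subset is co-c.e.\ relative to $p$, uniformly in the candidate. Its emptiness is therefore semi-decidable relative to $p$. Hence we can enumerate from $p'$, uniformly in $p$, the family $\FF$ of all sets $\{u_1,\dots,u_l\}$ that belong to good candidates. We show that $\FF$ is a cover system for $L$.

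(C1) Consider a good candidate with coloring $c$, and let $x\in L$. Since $C$ is metrizable, $x$ is the limit of a subsequence of $(x_n)$. We can assume that all indices of this subsequence have the same color $i$. Then $x\in\delta[u_i]$ by Lemma~\ref{lem:locking}(1).

(C2) Let $W$ describe an open superset of $L$ and let $x\in L$. Take a decreasing base $(B_k)$ of open neighborhoods of $x$ in $C$, and apply Lemma~\ref{lem:locking}(2) to the non-empty sets $S_k:=\{p_n:x_n\in B_k\}$. We obtain a finite sequence $\sigma_x$ of names $p_n$, a word $u_x\in W$ and an open neighborhood $B_x$ of $x$ in $C$ such that $(\sigma_x,\{p_n:x_n\in B_x\})$ locks $u_x$. Finitely many sets $B_{y_1},\dots,B_{y_l}$ of this form cover $L$. Their complement in $C$ is compact and contains no cluster point of $(x_n)$. So there is an $N$ such that each $x_n$ with $n\geq N$ lies in some $B_{y_i}$, and we give $n$ such a color $i$. This shows that $(N,\sigma_{y_1},u_{y_1},\dots,\sigma_{y_l},u_{y_l})$ is good. Thus $W$ includes a member of $\FF$.
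\end{proof}

We can now prove the effective form of our main result.

\begin{theorem}[Bolzano-Weierstra\ss{} Theorem, effective version]\label{thm:effective}
For every effective Hausdorff space $X$ the following are equivalent:
\begin{enumerate}
\item $\Lim_X$ is limit computable,
\item $\BWT_X\leqSW\K_X'$,
\item $\BWT_X\leqW\WKL'$.
\end{enumerate}
If $X$ is densely named or rich, then these conditions are equivalent to $\BWT_X\equivSW\K_X'$. If $X$ is rich, then they are also equivalent to $\BWT_X\equivSW\WKL'$.
\end{theorem}
\begin{proof}
Since $\BWT_X=\K_X\circ\KL_X$, (1) implies (2) by Theorem~\ref{thm:KL} and Fact~\ref{fact:jumps}(2). By Proposition~\ref{prop:choice} and Fact~\ref{fact:jumps}(1) we have $\K_X'\leqSW\WKL'$, so (2) implies (3). As $\Lim_X\leqSW\BWT_X$, (3) implies (1) by Proposition~\ref{prop:single}. The remaining claims follow from Theorem~\ref{thm:lower}.
\end{proof}

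In a computable metric space, $\lim_nx_n\in B(c,r)$ holds if and only if there are $N\in\IN$ and a rational $r_0<r$ with $d(x_n,c)\leq r_0$ for all $n\geq N$. This is a $\Sigma^0_2$ condition, so $\Lim_X$ is limit computable. Hence \cite[Theorem~11.2]{BGM12} is a special case of Theorem~\ref{thm:effective}.

\section{Function Spaces}
\label{sec:function}

In contrast to metrizability, the condition of Theorem~\ref{thm:effective} is preserved by exponentiation.

\begin{theorem}[Closure properties]\label{thm:function}
Let $X$ be an effective Hausdorff space with limit computable $\Lim_X$. Then the same holds for every non-empty represented subspace of $X$, and for $\CC(Y,X)$ whenever $Y$ is densely named.
\end{theorem}
\begin{proof}
Computable admissibility follows from Fact~\ref{fact:admissible}(3). For a subspace we restrict the separating pairs and the limit machine.

Let $(d_j)$ be a computable dense sequence in $\dom(\delta_Y)$ and $y_j:=\delta_Y(d_j)$. Two different functions in $\CC(Y,X)$ differ at some $y_j$. So they are separated by one of the pairs $(\{f:f(y_j)\in U_i\},\{f:f(y_j)\in V_i\})$.

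Let $p$ be a name of a sequence $(f_n)$ that converges to $f$. From $p$ we compute names $e_{n,j}$ of the points $f_n(y_j)$. For $N\in\IN$ and $w\in\IN^*$ let
\[S_{N,w}:=\{e_{n,j}:n\geq N\mbox{ and }w\prefix d_j\}.\]
If $q$ is a name of $y\in Y$, then the sets $S_{k,q|_k}$ are non-empty and decreasing. By Fact~\ref{fact:admissible}(2), $(f_n)$ lifts to a convergent sequence of names. Since evaluation has a continuous realizer, it follows that $\delta(S_{k,q|_k})\to f(y)$.

Let $E$ be the set of all pairs $(w,u)$ such that $(\sigma,S_{N,w})$ locks $u$ for some $N$ and some finite sequence $\sigma$ of names $e_{n,j}$. Then $E$ is $\Sigma^0_2$ in $p$, so it can be enumerated from $p'$. We claim that
\[\{\{u\}:(w,u)\in E\mbox{ for some }w\prefix q\}\]
is a cover system for $\{f(y)\}$. If $w\prefix q$, then $S_{k,q|_k}\In S_{N,w}$ for large $k$, so $f(y)\in\scl(\delta(S_{N,w}))$. Hence (C1) follows from Lemma~\ref{lem:locking}(1). Condition (C2) follows from Lemma~\ref{lem:locking}(2). Thus a name of $f(y)$ can be computed from $p'$ and $q$. By currying, a name of $f$ can be computed from $p'$.
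\end{proof}

The {\em Kleene-Kreisel spaces} are $\IN\langle0\rangle:=\IN$ and $\IN\langle k+1\rangle:=\CC(\IN\langle k\rangle,\IN)$. The density theorem of Kleene and Kreisel \cite{Kle59,Krl59} provides a computable dense sequence among the associates of each type, so that these spaces are densely named. Moreover, $\Baire$ is a computable retract of $\IN\langle k\rangle$ for $k\geq1$, so that these spaces are rich. For non-empty densely named $Y$ the constant functions show that $\CC(Y,\IR)$ is rich. Theorems~\ref{thm:effective} and \ref{thm:function} now give the following.

\begin{corollary}\label{cor:examples}
$\BWT_X\equivSW\K_X'\equivSW\WKL'$ holds for $X=\IN\langle k\rangle$ with $k\geq1$. It also holds for $X=\CC(Y,\IR)$ and all its rich subspaces, where $Y$ is any non-empty densely named space.
\end{corollary}

The space $\IN\langle2\rangle$ is not even regular \cite{Sch09}. Here is an example from functional analysis.

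\begin{example}
Let $E$ be a computable real Banach space that has a non-zero computable functional. Its dual $E^*$ is a rich subspace of $\CC(E,\IR)$. The inputs of $\BWT_{E^*}$ are the bounded sequences, given without a bound, and the outputs are their weak$^*$ cluster points. Hence this form of the sequential Banach-Alaoglu Theorem is strongly equivalent to $\WKL'$.
\end{example}

\section{The Hedgehog}
\label{sec:hedgehog}

We now determine the topological content of Theorem~\ref{thm:effective}.

\begin{definition}[Gutik hedgehog]
The space $\IH$ has the underlying set $\{\infty\}\cup\IN\cup\IN^2$. The points of $\IN^2$ are isolated. The basic neighborhoods of $m\in\IN$ are the sets $\{m\}\cup\{(m,j):j\geq n\}$, and those of $\infty$ are the sets $\{\infty\}\cup\{(m,j):m\geq n\}$, for $n\in\IN$. A space is {\em hedgehog-free} if it has no subspace homeomorphic to $\IH$.
\end{definition}

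Banakh and Bokalo \cite{BB19}, who trace this space to work of Gutik and Pavlyk, proved that a first-countable Hausdorff space is regular if and only if it is hedgehog-free. We adapt their construction to sequential spaces.

\begin{lemma}\label{lem:hedgehog}
For a sequential Hausdorff space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is hedgehog-free,
\item $X$ has no closed subspace homeomorphic to $\IH$,
\item $A_m\to y$ implies $\scl(A_m)\to y$, for all sets $A_m\In X$ and all $y\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) implies (2). If $e:\IH\to X$ is an embedding, then the sets $A_m:=e(\{m\}\times\IN)$ and the point $e(\infty)$ violate (3). So (3) implies (1).

Suppose that (3) fails. After passing to a subsequence, we have an open $U\ni y$ with $A_m\In U$ and points $z_m\in\scl(A_m)\setminus U$ for all $m$. Choose $z_{m,j}\in A_m$ with $\lim_jz_{m,j}=z_m$. As $z_{m,j}\neq z_m$, we can assume that for each $m$ the points $z_{m,j}$ are pairwise different and different from $y$. Then $S_m:=\{z_m\}\cup\{z_{m,j}:j\in\IN\}$ is compact and does not contain $y$.

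Every compact set $S$ with $y\notin S$ has a neighborhood that meets only finitely many $S_m$. Indeed, take disjoint open sets $O\ni y$ and $O'\supseteq S$. For almost all $m$ we have $A_m\In O$ and hence $S_m\cap O'=\emptyset$. This has two consequences. First, by passing to a subsequence again, we can assume that the $S_m$ are pairwise disjoint. Second, no subsequence of $(z_m)$ converges to a point other than $y$. Since $z_m\notin U$, none converges to $y$ either.

Define $e:\IH\to X$ by $e(\infty):=y$, $e(m):=z_m$ and $e(m,j):=z_{m,j}$. This is a continuous injection. To see that it is a closed map, let $A\In\IH$ be closed, $a_n\in A$ and $e(a_n)\to z$. Every sequence in $\IH$ has a subsequence that converges or that consists of pairwise different points of $\IN$. For $(a_n)$ the second case has just been excluded, and so $z\in e(A)$. As $X$ is sequential, $e(A)$ is closed. Thus (2) fails.
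\end{proof}

\begin{proposition}\label{prop:free}
If $X$ is an admissibly represented hedgehog-free Hausdorff space, then $\Lim_X\leqCW\Lim$.
\end{proposition}
\begin{proof}
Let $P_w:=\scl(\scl(\delta[w]))$. We define $\gamma:\In\Baire\to X$ by letting $\gamma(q)=x$ if $q$ enumerates a set $I$ of words such that
\begin{itemize}
\item[(a)] $x\in P_w$ for all $w\in I$,
\item[(b)] every neighborhood of $x$ includes $P_w$ for some $w\in I$.
\end{itemize}
Since $X$ is Hausdorff, $\gamma$ is well-defined. It is continuous: if $q$ lists a $w$ with $P_w\In U$, then all $r\in\dom(\gamma)$ that list $w$ satisfy $\gamma(r)\in U$. By admissibility, $\gamma=\delta\circ G$ for a continuous $G$.

Given names $p_n$ of points $x_n$ with $x_n\to x$, we consider
\[I:=\{w:(\exists N)(\forall n\geq N)(\forall m)\ \delta[p_n|_m]\cap\delta[w]\neq\emptyset\}.\]
This set is $\Sigma^0_2$ in the input and the fixed oracle $\{(v,w):\delta[v]\cap\delta[w]\neq\emptyset\}$. It remains to check (a) and (b) for $I$ and $x$.

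Let $w\in I$ with witness $N$. For $n\geq N$ we have $\delta[p_n|_m]\to x_n$ as $m\to\infty$, and hence $x_n\in\scl(\delta[w])$. So $x\in P_w$, which is (a). By Fact~\ref{fact:admissible}(2) there are names $r_n$ of $x_n$ that converge to a name $r$ of $x$. For each $k$ we have $x_n\in\delta[r|_k]$ for almost all $n$, and so $r|_k\in I$. Since $\delta[r|_k]\to x$, two applications of Lemma~\ref{lem:hedgehog}(3) give $P_{r|_k}\to x$. This proves (b).
\end{proof}

The jump $\LPO'$ of the limited principle of omniscience is strongly equivalent to the problem of deciding whether a binary sequence contains infinitely many ones. This problem is not limit computable relative to any oracle, since the set of these sequences is not $F_\sigma$.

\begin{proposition}\label{prop:LPO}
If an admissibly represented Hausdorff space $X$ is not hedgehog-free, then $\LPO'\leqCSW\Lim_X$.
\end{proposition}
\begin{proof}
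Let $e:\IH\to X$ be an embedding, and fix a name for each point of its range. Given $b\in\Cantor$, let $m_n$ be the number of ones in $b|_n$ and let $x_n:=e(m_n,n)$. If $b$ contains infinitely many ones, then $x_n\to e(\infty)$. If it contains exactly $m$ ones, then $x_n\to e(m)$. There is an open set $U\ni e(\infty)$ that contains no $e(m)$. The limit lies in exactly one of the open sets $U$ and $X\setminus\{e(\infty)\}$. Relative to names of these two sets we can decide in which.
\end{proof}

We arrive at the main result, which has no effectivity hypotheses.

\begin{theorem}[Bolzano-Weierstra\ss{} Theorem]\label{thm:main}
For every admissibly represented Hausdorff space $X$ we have $\K_X'\leqCSW\BWT_X$, and the following are equivalent:
\begin{enumerate}
\item $X$ is hedgehog-free,
\item $\Lim_X\leqCW\Lim$,
\item $\BWT_X\equivCSW\K_X'$,
\item $\BWT_X\leqCW\WKL'$,
\item $\LPO'\nleqCW\BWT_X$.
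\end{enumerate}
If these conditions fail, then $\K_X'\lCW\BWT_X$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:oracle} we can use the relativized forms of Theorems~\ref{thm:lower} and \ref{thm:effective}. They give the first claim and the equivalence of (2), (3) and (4). Proposition~\ref{prop:free} shows that (1) implies (2). By Proposition~\ref{prop:single} we have $\LPO'\nleqCW\WKL'$, so (4) implies (5). By Proposition~\ref{prop:LPO}, (5) implies (1). The last claim follows from the failure of (4), since $\K_X'\leqCSW\WKL'$.
\end{proof}

A representation can also be admissible with respect to a non-sequential topology $\tau$. Then $\tau$ is coarser than the final topology and has the same convergent sequences \cite{Sch02}.

\begin{corollary}\label{cor:regular}
$\BWT_X\equivCSW\K_X'$ holds whenever $\delta$ is admissible with respect to a regular Hausdorff topology. An admissibly represented second-countable Hausdorff space satisfies $\BWT_X\equivCSW\K_X'$ if and only if it is metrizable.
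\end{corollary}
\begin{proof}
If $e:\IH\to X$ is continuous and $\tau$ is regular, then $e(m)\to e(\infty)$ in $\tau$ and hence in the final topology. So $e$ is not an embedding. For second-countable spaces, condition (3) of Lemma~\ref{lem:hedgehog} is regularity, and Urysohn's Metrization Theorem applies.
\end{proof}

\section{Separation Results}
\label{sec:separation}

In this section all spaces are admissibly represented Hausdorff spaces. An embedding $Z\to X$ of a compact space $Z$ yields $\BWT_Z\leqCSW\BWT_X$, because by admissibility the embedding and its inverse have continuous realizers; compare \cite[Corollary~11.4]{BGM12}. We prove a converse. We begin with Cantor space.

\begin{proposition}\label{prop:countable}
If $X$ is hedgehog-free and $\WKL'\leqCW\BWT_X$, then $\Cantor$ embeds into $X$.
\end{proposition}
\begin{proof}
Suppose that $\Cantor$ does not embed. Then all compact subsets of $X$ are countable, since they are metrizable. By Theorem~\ref{thm:main} there is an oracle $o$ relative to which $\WKL'\leqW\K_X'$ holds and $X$ is an effective Hausdorff space. There is an $o'$-computable infinite binary tree without an $o'$-computable path. It has an $o$-computable name as an input of $\WKL'$, and the reduction maps this name to a non-empty compact set $K$ with an $o'$-computable name in $\KK(X)$.

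Being countable, $K$ has an isolated point $x$. The compact set $K\setminus\{x\}$ is covered by finitely many sets $V_i$ with $x\in U_i$. Let $V$ be their union. Then $x\in U\iff K\In U\cup V$ for all open $U$. So $x$ has an $o'$-computable name, and the reduction turns it into an $o'$-computable path. This is a contradiction.
\end{proof}

Together with Theorem~\ref{thm:main} this determines the spaces for which the title of \cite{BGM12} is true.

\begin{corollary}[Jump of Weak K\H{o}nig's Lemma]\label{cor:WKL}
$\BWT_X\equivCW\WKL'$ holds if and only if $X$ is hedgehog-free and contains a copy of $\Cantor$.
\end{corollary}

For countable spaces we extend the prefix extension argument of \cite[Section~13]{BGM12} by a transfinite induction. Let $Z^{(\alpha)}$ denote the $\alpha$-th Cantor-Bendixson derivative of $Z$. The {\em type} of a non-empty countable compact space $Z$ is the pair $(\alpha,n)$ such that $Z^{(\alpha)}$ is finite with $n\geq1$ elements. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS20}, such a space is homeomorphic to an ordinal that is determined by its type. In particular, it embeds into every countable compact space $C$ with $|C^{(\alpha)}|\geq n$.

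We need a rank on names. For countable ordinals $\alpha$ we define $D_\alpha\In D$ by recursion:
\[r\in D_\alpha:\iff(\forall\beta<\alpha)(\forall m)(\exists q\in D_\beta)\ \big(q|_m=r|_m\mbox{ and }\delta(q)\neq\delta(r)\big).\]
Then $D_0=D$, and the sets $D_\alpha$ decrease with $\alpha$. For $\alpha>0$ we call a sequence $(\beta_k)$ of ordinals below $\alpha$ {\em cofinal} if each $\beta<\alpha$ satisfies $\beta\leq\beta_k$ for almost all $k$.

\begin{lemma}\label{lem:rank}
For each $r\in D_\alpha$ and $m\in\IN$ there is a compact set $C\In D\cap r|_m\Baire$ with $\delta(r)\in\delta(C)^{(\alpha)}$.
\end{lemma}
\begin{proof}
For $\alpha=0$ take $C=\{r\}$. Otherwise let $(\beta_k)$ be cofinal, and choose $q_k\in D_{\beta_k}$ that extends $r|_{m+k}$ and satisfies $\delta(q_k)\neq\delta(r)$. By induction there are compact sets $C_k\In D\cap r|_{m+k}\Baire$ with $\delta(q_k)\in\delta(C_k)^{(\beta_k)}$. The set $C:=\{r\}\cup\bigcup_kC_k$ is compact. As $\delta(q_k)\to\delta(r)$, we get $\delta(r)\in\delta(C)^{(\beta+1)}$ for all $\beta<\alpha$.
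\end{proof}

\begin{theorem}[Embeddings]\label{thm:embedding}
Let $Z$ be compact and zero-dimensional and let $X$ be hedgehog-free. Then $\BWT_Z\leqCW\BWT_X$ if and only if $Z$ embeds into $X$.
\end{theorem}
\begin{proof}
Assume $\BWT_Z\leqCW\BWT_X$. If $X$ contains a copy of $\Cantor$, then $Z$ embeds into it. So we can assume that all compact subsets of $X$ are countable. By Proposition~\ref{prop:countable}, $Z$ contains no copy of $\Cantor$ either, and hence $Z$ is countable.

We fix one name for each point of $Z$. Then each finite part of the resulting name of a sequence $a\in Z^\IN$ depends only on a prefix of $a$. We compose the given reduction with the reduction $\BWT_X\leqCSW\K_X'$ of Theorem~\ref{thm:main} and with the relativized Lemma~\ref{lem:sequence}. This assigns to each $a\in Z^\IN$ a sequence $(q^a_s)_s$ in $D$ and provides a continuous function $H$ such that the following hold, where $Q(a)$ is the set of cluster points of $(q_s^a)_s$.
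\begin{itemize}
\item Each $q^a_s$ is determined by a finite prefix of $a$.
\item The sequence $(q^a_s)_s$ lies in a compact subset of $D$.
\item If $\delta(r)\in\delta(Q(a))$, then $H(a,r)$ is a name of a cluster point of $a$.
\end{itemize}
The last property has the following consequence.
\begin{itemize}
\item[$(*)$] Let $a$ converge to $z$, let $r\in Q(a)$ and let $y\in Z\setminus\{z\}$. Then there is a prefix $\sigma$ of $a$ such that $\delta(r)\notin\delta(Q(b))$ for all $b\in\sigma Z^\IN$ that converge to $y$.
\end{itemize}
Indeed, $H(a,r)$ is a name of $z$, so it has a prefix that no name of $y$ extends. By continuity, some prefix of $a$ forces this prefix of the output.

{\em Claim.} Let $z\in Z^{(\alpha)}$, let $N$ be an open neighborhood of $z$ and let $\sigma\in Z^*$. Then there is an $a\in\sigma N^\IN$ that converges to $z$ and satisfies $Q(a)\cap D_\alpha\neq\emptyset$.

We prove this by induction on $\alpha$. For $\alpha=0$ take $a=\sigma zzz\dots$. For $\alpha>0$ let $(\beta_k)$ be cofinal, let $N=N_0\supseteq N_1\supseteq\dots$ be a base of open neighborhoods of $z$, and let $\sigma_0:=\sigma$. Given $\sigma_k$, choose $z_k\in N_k\cap Z^{(\beta_k)}$ with $z_k\neq z$. By induction there are an $a_k\in\sigma_kN_k^\IN$ that converges to $z_k$ and an $r_k\in Q(a_k)\cap D_{\beta_k}$. Choose $s_k\geq k$ such that $q^{a_k}_{s_k}$ extends $r_k|_k$. Let $\sigma_{k+1}$ be a prefix of $a_k$ that is longer than $\sigma_k$, that determines $q^{a_k}_{s_k}$, and that satisfies $(*)$ for $a_k$, $r_k$ and $y=z$.

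The union $a$ of the $\sigma_k$ lies in $\sigma N^\IN$ and converges to $z$. The sequence $(q^a_{s_k})_k$ has a cluster point $r\in Q(a)$. Since $q^a_{s_k}$ extends $r_k|_k$, the point $r$ is also a cluster point of $(r_k)$. By $(*)$ we have $\delta(r_k)\neq\delta(r)$ for all $k$. Hence $r\in D_\alpha$, and the claim is proved.

Now let $Z$ have type $(\alpha,n)$, with $Z^{(\alpha)}=\{y_1,\dots,y_n\}$. For $i=1,\dots,n$ we use the claim to choose a sequence $b_i$ that converges to $y_i$ and a name $t_i\in Q(b_i)\cap D_\alpha$. We require that $b_i$ extends the prefix chosen in the previous step. We then choose a longer prefix of $b_i$ that satisfies $(*)$ for $b_i$, $t_i$ and all $y_j$ with $j>i$. It follows that $\delta(t_1),\dots,\delta(t_n)$ are pairwise different. By Lemma~\ref{lem:rank} they all lie in $C^{(\alpha)}$ for a single compact $C\In X$. As $C$ is countable, $Z$ embeds into $C$.
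\end{proof}

Compact spaces are metrizable and hence hedgehog-free, and the countable ones are zero-dimensional. So we obtain a complete classification for compact spaces. It contains the finite hierarchy of \cite[Section~13]{BGM12} as its first $\omega$ levels.

\begin{corollary}[Compact spaces]\label{cor:compact}
Let $X$ and $Y$ be compact. Then $\BWT_X\leqCW\BWT_Y$ if and only if $Y$ is uncountable or $X$ embeds into $Y$. The continuous Weihrauch degrees of these problems form a chain of order type $\omega_1+1$. The countable spaces are ordered lexicographically by their types, and the top element is $\WKL'$.
\end{corollary}

\section{Higher Levels}
\label{sec:higher}

It remains to see how strong $\BWT_X$ can be when $X$ contains a hedgehog. We first give an upper bound that holds in any case. It uses the connection between the Bolzano-Weierstra\ss{} Theorem and cohesive sets found by Kreuzer \cite{Kre11}. Given sets $R_i\In\IN$, the problem $\COH$ asks for an infinite $S\In\IN$ such that, for each $i$, one of $S\cap R_i$ and $S\setminus R_i$ is finite. The compositional product $f*g$ is the degree of using first $g$ and then $f$. It is monotone and associative \cite{BP18}. By $\Lim^{(n)}$ we denote the $n$-th jump of $\Lim$, which is equivalent to its $(n+1)$-fold composition.

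\begin{fact}\label{fact:COH}
$\Lim*\COH\equivW\WKL'\equivW\WKL*\Lim$ and $\Lim*\WKL\equivW\Lim$.
\end{fact}

The first equivalence is from \cite{BHK17}, and the other two are from \cite[Sections~5 and 8]{BGM12}.

\begin{theorem}[General upper bound]\label{thm:upper}
Let $X$ be an effective Hausdorff space. Then $\BWT_X\leqW\Lim_X*\COH*\WKL$. For every $n\geq1$ we have
\[\BWT_X\leqW\Lim^{(n)}\iff\Lim_X\leqW\Lim^{(n)}.\]
\end{theorem}
\begin{proof}
Let $(x_k)$ have relatively compact range. The sets $\{k:x_k\in U_i\}$ and $\{k:x_k\in V_i\}$ are disjoint and can be enumerated. With $\WKL$ we find, for all $i$ at once, a set $R_i$ that includes the first and avoids the second. With $\COH$ we find a cohesive set $S$ for $(R_i)$. If $(x_k)_{k\in S}$ had cluster points in both $U_i$ and $V_i$, then $S\cap R_i$ and $S\setminus R_i$ would both be infinite. So this subsequence has a unique cluster point, and by relative compactness it converges. Its limit is a cluster point of $(x_k)$.

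If $\Lim_X\leqW\Lim^{(n)}\equivW\Lim^{(n-1)}*\Lim$, then Fact~\ref{fact:COH} yields
\begin{align*}
\BWT_X&\leqW\Lim^{(n-1)}*\Lim*\COH*\WKL\\
&\equivW\Lim^{(n-1)}*\WKL*\Lim*\WKL\equivW\Lim^{(n)}.
\end{align*}
The other implication follows from $\Lim_X\leqW\BWT_X$.
\end{proof}

The next result shows that all these levels occur, and that there is no bound independent of $X$.

\begin{theorem}[Unboundedness]\label{thm:unbounded}
For every problem $f$ there is a second-countable, densely named effective Hausdorff space $X$ with $f\leqW\BWT_X$. For every $n\geq1$ there is such a space with $\BWT_X\equivW\Lim^{(n)}$.
\end{theorem}
\begin{proof}
Let $g:\Baire\to\Baire$ be any function. We equip $X_g:=\IN^*\cup\Baire$ with the subbase that consists of the sets $\{w\}$ for $w\in\IN^*$ and the sets
\[B_{v,u}:=\{w\in\IN^*:v\prefix w\}\cup\{p\in\Baire:v\prefix p\mbox{ and }u\prefix g(p)\}\]
for $v,u\in\IN^*$. A name of a point is an enumeration of the indices of all subbasic sets that contain it. This standard representation is computably admissible \cite{Sch21}. Let $\varepsilon$ be the empty word. Disjointness among the sets $\{w\}$ and $B_{v,\varepsilon}$ is decidable, and the disjoint pairs separate the points. Every non-empty finite intersection of subbasic sets contains a word, and membership of words in subbasic sets is decidable. So $X_g$ is a densely named effective Hausdorff space.

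If $p_k\to p$ in $\Baire$, then the words $p_k|_k$ converge to $p$ in $X_g$, and every name of $p$ in $X_g$ yields $g(p)$. Hence
\[g\leqW g\circ\Lim\leqW\Lim_{X_g}\leqW\BWT_{X_g}.\]
Taking for $g$ a total realizer of $f$ proves the first claim.

Next we show $\Lim_{X_g}\leqW g*\Lim$. The map $c:X_g\to\Baire$ that adds $1$ to each entry and pads words with zeros is computable. So, if $x_k\to x$, one application of $\Lim$ gives $r:=c(x)$. Let $p(i):=\max\{r(i)-1,0\}$ and compute $g(p)$. We list $B_{v,u}$ whenever $u\prefix g(p)$ and $r$ shows that $v\prefix x$. If a zero appears in $r$, then $x$ is a word that we know, and we also list all other subbasic sets that contain it. This produces a name of $x$.

For the $n$-fold Turing jump $g$ we thus have $\Lim_{X_g}\equivW\Lim^{(n)}$. The second claim now follows from Theorem~\ref{thm:upper}.
\end{proof}

All these spaces satisfy $\K_X'\leqSW\WKL'$ by Proposition~\ref{prop:choice}.

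\section{Conclusions}

Up to oracles, the admissibly represented Hausdorff spaces fall into three classes.
\begin{center}
\begin{tabular}{ll}
\hline
$X$ contains & Bolzano-Weierstra\ss{} Theorem\\
\hline
no hedgehog and no Cantor set & $\BWT_X\equivCSW\K_X'\lCW\WKL'$\\
no hedgehog but a Cantor set & $\BWT_X\equivCSW\K_X'\equivCSW\WKL'$\\
a hedgehog & $\K_X'\lCW\BWT_X\nleqCW\WKL'$\\
\hline
\end{tabular}
\end{center}

\subsection{Computable Analysis}
The jump of a problem takes limits of names, whereas the Bolzano-Weierstra\ss{} Theorem takes limits of points. For computable metric spaces the two kinds of limits are interchangeable, see \cite{Bra18}. Theorem~\ref{thm:main} shows that limits of points can be turned into limits of names exactly in hedgehog-free spaces, and that \eqref{eq:main} depends on nothing else. Kreuzer's result \cite{Kre12} that weak cluster points in $\ell_2$ require the double Turing jump does not conflict with Corollary~\ref{cor:examples}. There the points are given by norm names, which are not admissible for the weak topology.

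\subsection{Open Problems}
We have not determined the exact degree of $\BWT_X$ for every space that contains a hedgehog, nor the order among the degrees of non-compact spaces in the first class. We have also not treated the companion theorem of \cite{BGM12}, which identifies the cluster point problem for arbitrary sequences with the jump of closed choice. Without relative compactness a cluster point need not be the limit of a subsequence, so the proof of Theorem~\ref{thm:KL} does not apply to that problem.

\end{document}
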